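\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\D{\mathscr{D}}
\def\R{\mathscr{R}}
\def\L{\mathscr{L}}
\def\rR{\mathrel{\R}}
\def\rL{\mathrel{\L}}
\def\tR{\mathrel{\widetilde{\R}}}
\def\tL{\mathrel{\widetilde{\L}}}
\def\cE{\mathcal{E}}
\def\ol#1{\overline{#1}}
\def\ig#1{\mathsf{IG}(#1)}
\DeclareMathOperator\im{im}
\DeclareMathOperator\rank{rank}

\begin{document}

\title[Free idempotent generated semigroups]{The word problem for free idempotent generated semigroups: arbitrary biordered sets and full linear monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang, Dolinka and Gould translated the word problem for the free idempotent generated semigroup $\ig{\cE}$ over a finite biordered set into a constraint satisfaction problem in its maximal subgroups. We remove the finiteness hypothesis: for every $\cE$, equality in $\ig{\cE}$ comes down to one equality of double cosets in a direct product of maximal subgroups. Conversely, every problem of this shape involving finitely presented groups and finitely generated subgroups arises from a finite regular semigroup. For the monoid of $n\times n$ matrices over any division ring $Q$, we prove that the maximal subgroup in rank $r$ is $GL_r(Q)$ for all $r\leq n-2$, and we solve the word problem by explicit linear-algebraic invariants.
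\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be the set of idempotents of a semigroup $S$. Two idempotents $e,f$ form a \emph{basic pair} if one of $ef,fe$ lies in $\{e,f\}$. Both products are then idempotent, and $E$ equipped with these products is the \emph{biordered set} $\cE=\cE_S$. Biordered sets were axiomatised by Nambooripad \cite{Na}, and Easdown \cite{Ea} showed that all of them come from semigroups. The \emph{free idempotent generated semigroup} over $\cE$ is
$$
\ig{\cE}=\langle\,\ol e\ (e\in E)\ :\ \ol e\,\ol f=\ol{ef}\text{ for all basic pairs }\{e,f\}\,\rangle .
$$
We write $\ol w$ for the element represented by a word $w\in E^+$, and $\varphi:\ig{\cE}\to S$ for the homomorphism with $\ol e\mapsto e$.

Much of the work on $\ig{\cE}$ concerns its maximal subgroups. They need not be free \cite{BMM1}, and indeed every group occurs \cite{GR1}. For the full transformation monoid $\mathcal T_n$ they are symmetric groups in all ranks $r\leq n-2$ \cite{GR2}. For the full linear monoid $M_n(Q)$ over a division ring, the group in rank $n-1$ is free. The group in rank $r$ was shown to be $GL_r(Q)$ for $r=1$, $n\geq3$ by Brittenham, Margolis and Meakin \cite{BMM2}, and for $r<n/3$ by Dolinka and Gray \cite{DG}. The other ranks were left open. Problem 1 of \cite{YDG} asks whether, for finite $Q$, these groups are at least finite when $r\leq n-2$.

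Dolinka, Gray and Ru\v skuc \cite{DGR} characterised the regular elements of $\ig{\cE}$ and found a finite $\cE$ for which the word problem is undecidable although all maximal subgroups have decidable word problem. The main theorem of Yang, Dolinka and Gould \cite[Theorem 5.2]{YDG} reduces the word problem, for finite $\cE$, to constraint satisfaction problems over rational subsets of products of maximal subgroups. Dolinka \cite{Do1} showed, again for finite $\cE$, that these subsets are cosets of certain \emph{vertex groups}, and he computed the vertex groups for $\mathcal T_n$ in \cite{Do2}.

We extend this theory to all biordered sets and determine which problems it produces.
\begin{itemize}
\item In Sect.\ 3 a confluence argument yields normal forms in $\ig{\cE}$ for arbitrary $\cE$ (\textbf{Theorem \ref{nf}}).
\item In Sect.\ 4 we deduce \textbf{Theorem \ref{main}}, which expresses equality in $\ig{\cE}$ as an equality of double cosets. For finite $\cE$ it specialises to the criteria of \cite{YDG,Do1}.
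\item In Sect.\ 5 we prove a converse, \textbf{Theorem \ref{real}}: any chain of finitely presented groups and finitely generated vertex groups is realised by a finite regular semigroup. In particular, the word problem can be undecidable when all maximal subgroups are free.
\end{itemize}
The remaining sections contain applications.
\begin{itemize}
\item \textbf{Theorem \ref{gl}} shows that the group in rank $r$ for $M_n(Q)$ is $GL_r(Q)$ for every $r\leq n-2$ and every division ring $Q$. This completes the list of maximal subgroups and answers \cite[Problem 1]{YDG} affirmatively. It also rules out the suggestion, made there on the basis of unpublished computations, that the bound $r<n/3$ might be sharp.
\item \textbf{Theorem \ref{lin}} solves the word problem for $\ig{\cE_{M_n(Q)}}$ explicitly, whether $Q$ is finite or infinite.
\item \textbf{Theorem \ref{fountain}} shows that every $\ig{\cE}$ is weakly abundant and satisfies the congruence condition. The finite case is \cite[Theorem 7.3]{YDG}.
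\end{itemize}

\section{Preliminaries}

\subsection*{Properties of $\ig{\cE}$}
For Green's relations we refer to \cite{Ho}. The idempotents of $\ig{\cE}$ are exactly the elements $\ol e$, and they form a copy of $\cE$ \cite{Ea}. In an idempotent generated semigroup every regular element is a product of idempotents from its own $\D$-class \cite{FG}, and two idempotents are $\D$-related if and only if they are joined by a chain of $\R$- or $\L$-related idempotents. The next lemma is a variant of \cite[Proposition 2.2]{DGR}; we also use its left-right dual.

\begin{lem}\label{test}
Let $a,b$ be regular elements of a semigroup, and let $e\rL a$ and $f\rR b$ be idempotents. Then $ab\rR a$ if and only if $fh=h$ for some idempotent $h\rL e$. Consequently, whether $ab\rR a$ holds depends only on $L_a$ and $R_b$. For regular $a,b\in\ig{\cE}$ it holds if and only if $\varphi(a)\varphi(b)\rR\varphi(a)$ in $S$.
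\end{lem}

\begin{proof}
If $abt=a$ then $ebt=e$, so $h=bte$ is an idempotent with $eh=e$, $he=h$ and $fh=h$. Conversely, given $h$, we have $a=ah$, and $h=fh$ is a right multiple of $b$. The last claim follows because the criterion involves only basic products.
\end{proof}

\subsection*{Coordinates in a regular $\D$-class}
Let $D$ be a regular $\D$-class of $\ig{\cE}$, with $\R$-classes $R_i$ $(i\in I)$ and $\L$-classes $L_\lambda$ $(\lambda\in\Lambda)$. Fix an idempotent $\varepsilon\in D$, put $G=H_\varepsilon$, and choose $p_i\in R_i\cap L_\varepsilon$ and $q_\lambda\in R_\varepsilon\cap L_\lambda$. By Green's Lemma, each element of $R_i\cap L_\lambda$ can be written as
$$
(i,g,\lambda):=p_i\,g\,q_\lambda
$$
for a unique $g\in G$. This does not require the principal factor to be completely $0$-simple. If $R_i\cap L_\lambda$ contains an idempotent, we denote it by $\ol{e_{i\lambda}}=(i,f_{i\lambda},\lambda)$.

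The \emph{Graham--Houghton complex} of $D$ has vertex set $I\sqcup\Lambda$, and an edge from $i$ to $\lambda$ labelled $f_{i\lambda}$ for each $e_{i\lambda}$. A $2$-cell is attached to each \emph{singular square}. This is a $4$-cycle $i,\lambda,j,\mu$ for which some $f\in E$ satisfies
$$
fe_{i\lambda}=e_{i\lambda},\quad fe_{j\lambda}=e_{j\lambda},\quad e_{i\lambda}f=e_{i\mu},\quad e_{j\lambda}f=e_{j\mu},
$$
or the left-right dual conditions.

\begin{thm}[\cite{BMM1} for regular $\cE$, \cite{GR1} in general]\label{gh}
Multiplying the labels along closed paths at a fixed vertex gives an isomorphism from the fundamental group of the Graham--Houghton complex onto $G$.
\end{thm}

A different choice of the $p_i,q_\lambda$ changes this isomorphism only by conjugation.

\section{Irreducible sequences and the $\D$-fingerprint}

Consider finite non-empty sequences of regular elements of $\ig{\cE}$. Call a pair $(a,b)$ \emph{reducible} if $ab\rR a$ or $ab\rL b$. In that case $ab$ is regular. By Lemma \ref{test}, reducibility depends only on $L_a$ and $R_b$. We use two operations on adjacent terms.
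\begin{itemize}
\item A \emph{contraction} replaces a reducible pair $(a,b)$ by the single term $ab$.
\item A \emph{slide} replaces $(a\ol e,b)$ by $(a,\ol eb)$, or vice versa, where $a,b$ are regular, $a\ol e\rR a$ and $\ol eb\rL b$.
\end{itemize}
Both preserve the product of the sequence. Let $\simeq$ be the equivalence generated by slides. A sequence admitting no contraction is \emph{irreducible}.

\begin{lem}\label{coh}
If $\alpha\simeq\beta$ and $\alpha$ can be contracted at some position, then so can $\beta$, and the results are $\simeq$-related.
\end{lem}

\begin{proof}
We may assume that $\alpha,\beta$ differ by one slide $(a\ol e,b)\leftrightarrow(a,\ol eb)$, and that the contraction involves at least one of these two terms. If it involves both, then either pair is reducible exactly when $a\ol eb\rR a$ or $a\ol eb\rL b$, and the results coincide.

Suppose it involves the second term and the following term $c$. As $\ol eb\rL b$, the pair $(b,c)$ is reducible if and only if $(\ol eb,c)$ is. Moreover $\ol ebc\rL bc$, so the results differ by the slide $(a\ol e,bc)\leftrightarrow(a,\ol ebc)$. The remaining case is dual.
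\end{proof}

\begin{lem}\label{conf}
If $(a,b)$ and $(b,c)$ are reducible, then either both $(ab,c)$ and $(a,bc)$ are reducible, or $(ab,c)\simeq(a,bc)$.
\end{lem}

\begin{proof}
If $bc\rR b$, then $abc\rR ab$, and $(a,bc)$ is reducible because $(a,b)$ is. The case $ab\rL b$ is dual. Otherwise $ab\rR a$ and $bc\rL c$. Write $b=\ol{e_1\dots e_t}$, and put $a_s=a\,\ol{e_1}\cdots\ol{e_s}$ and $c_s=\ol{e_{s+1}}\cdots\ol{e_t}\,c$ for $0\leq s\leq t$. Then $a_s\rR a$ and $c_s\rL c$. Hence each step in $(a_t,c_t),(a_{t-1},c_{t-1}),\dots,(a_0,c_0)$ is a slide.
\end{proof}

\begin{thm}\label{nf}
Let $\cE$ be any biordered set. Every element of $\ig{\cE}$ is the product of an irreducible sequence. Two irreducible sequences have the same product if and only if they are $\simeq$-related.
\end{thm}

\begin{proof}
By Lemma \ref{coh}, contraction defines a rewriting relation on $\simeq$-classes, and all contractions of a class can be performed on any one representative. The relation is terminating because it reduces length. It is locally confluent, since disjoint contractions commute and overlapping ones are covered by Lemma \ref{conf}. By Newman's Lemma \cite{Ne}, each sequence $\alpha$ rewrites to a unique class $N(\alpha)$ of irreducible sequences.

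For a word $w=e_1\dots e_t$ put $N(w)=N(\ol{e_1},\dots,\ol{e_t})$. If $\{e,f\}$ is a basic pair, then $(\ol e,\ol f)$ is reducible and contracts to $\ol{ef}$. Thus $N(w)$ depends only on $\ol w$.

Now let $\alpha=(a_1,\dots,a_m)$ be any sequence. Choose idempotents $\ol{e_s}\rR a_s$ and words $w_s$ with $\ol{w_s}=a_s$. The word $e_sw_s$ represents $a_s$, and all its non-empty prefixes represent elements of $R_{a_s}$. So it contracts to $a_s$ letter by letter. Therefore $N(\alpha)=N(e_1w_1\dots e_mw_m)$ depends only on the product $a_1\cdots a_m$, and the theorem follows.
\end{proof}

A slide preserves the $\R$-class of its first term and the $\L$-class of its second. Hence, for irreducible $(a_1,\dots,a_m)$, the product determines $R_{a_1}$, $L_{a_m}$ and the \emph{$\D$-fingerprint} $(D_{a_1},\dots,D_{a_m})$. The product is regular only if $m=1$, so our irreducible sequences are the irreducible r-sequences of \cite{YDG}. For finite $\cE$ we recover \cite[Theorems 3.4 and 3.5]{YDG}.

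\section{Contact graphs and double cosets}

Let $D$ be a regular $\D$-class and $e\in E$. If $q_\lambda\ol e\rR q_\lambda$, define $\lambda e\in\Lambda$ and $\omega(\lambda,e)\in G$ by $q_\lambda\ol e=\omega(\lambda,e)q_{\lambda e}$; otherwise $\lambda e$ is undefined. Dually, if $\ol ep_i\rL p_i$, write $\ol ep_i=p_{ei}\,\omega(e,i)$. By Lemma \ref{test}, $(i,g,\lambda)\ol e\rR(i,g,\lambda)$ holds exactly when $\lambda e$ is defined, and dually. In these cases, respectively,
\begin{equation}\label{act}
(i,g,\lambda)\ol e=(i,g\,\omega(\lambda,e),\lambda e),\qquad \ol e(i,g,\lambda)=(ei,\omega(e,i)g,\lambda).
\end{equation}

These data can be read off from $\cE$. By Lemma \ref{test}, $\lambda e$ is defined if and only if $ee_{j\lambda}=e_{j\lambda}$ for some $j$, and then $e_{j\lambda}e=e_{j,\lambda e}$ is a basic product. Dually, $ei$ is defined if and only if $e_{i\mu}e=e_{i\mu}$ for some $\mu$. For such $j$ and $\mu$, \eqref{act} gives
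\begin{equation}\label{omega}
\omega(\lambda,e)=f_{j\lambda}^{-1}f_{j,\lambda e},\qquad \omega(e,i)=f_{ei,\mu}f_{i\mu}^{-1}.
\end{equation}

Let $D'$ be a second regular $\D$-class, possibly equal to $D$, with data $I',G',\Lambda'$. Following \cite{YDG,Do1}, we define the \emph{contact graph} $\mathcal A(D,D')$ on the vertex set $\Lambda\times I'$. For all $\lambda\in\Lambda$, $e\in E$ and $i\in I'$ such that $\lambda e$ and $ei$ are defined, it has an edge
$$
(\lambda e,i)\longrightarrow(\lambda,ei)\quad\text{with label}\quad(\omega(\lambda,e)^{-1},\omega(e,i)^{-1})\in G\times G'.
$$
An edge traversed backwards carries the inverse label, and labels multiply along walks. The labels of closed walks at a vertex form its \emph{vertex group} $W\leq G\times G'$. The labels of walks from that vertex to another one in its component form a coset $Wt$.

Given groups $G_1,\dots,G_m$ and subgroups $W_s\leq G_s\times G_{s+1}$, consider the group
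$$
\mathbf G=(G_1\times G_1)\times\dots\times(G_m\times G_m)=G_1\times(G_1\times G_2)\times\dots\times(G_{m-1}\times G_m)\times G_m.
$$
In the first bracketing, let $\Delta$ be the product of the $m$ diagonal subgroups. In the second, let $\mathbf W=1\times W_1\times\dots\times W_{m-1}\times1$.

\begin{thm}\label{main}
Let $\cE$ be any biordered set. Consider two irreducible sequences with the same $\D$-fingerprint $(D_1,\dots,D_m)$, and let $G_s$ be the maximal subgroup of $D_s$. Their products satisfy
$$
(i_1,g_1,\lambda_1)\cdots(i_m,g_m,\lambda_m)=(j_1,h_1,\mu_1)\cdots(j_m,h_m,\mu_m)
$$
if and only if the following conditions hold:
\begin{itemize}
\item[(i)] $i_1=j_1$ and $\lambda_m=\mu_m$;
\item[(ii)] for each $s<m$ there is a walk in $\mathcal A(D_s,D_{s+1})$ from $(\lambda_s,i_{s+1})$ to $(\mu_s,j_{s+1})$;
\item[(iii)] $\Delta\,\mathbf g\,\mathbf W=\Delta\,\mathbf h\mathbf t^{-1}\,\mathbf W$.
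\end{itemize}
Here $W_s$ is the vertex group at $(\lambda_s,i_{s+1})$, $t_s$ is the label of any walk as in (ii), and
$$
\mathbf g=(1,g_1,\dots,1,g_m),\quad \mathbf h=(1,h_1,\dots,1,h_m),\quad \mathbf t=(1,t_1,\dots,t_{m-1},1).
$$
\end{thm}

\begin{proof}
By \eqref{act}, the slides available at position $s$ correspond to the edges of $\mathcal A(D_s,D_{s+1})$ at $(\lambda_s,i_{s+1})$. Traversing an edge with label $(u,v)$ replaces $(\lambda_s,i_{s+1})$ by its other endpoint and $(g_s,g_{s+1})$ by $(g_su,v^{-1}g_{s+1})$. Nothing else changes. Slides at different positions affect different indices, and they multiply any common group coordinate on opposite sides.

By Theorem \ref{nf}, the products are therefore equal if and only if (i) and (ii) hold and there are $(u_s,v_s)\in W_st_s$ with $h_s=v_{s-1}^{-1}g_su_s$ for all $s$, where $v_0=1$ and $u_m=1$. The element $\mathbf z=(v_0,u_1,\dots,v_{m-1},u_m)$ ranges over $\mathbf W\mathbf t$, and the equations say that $\mathbf g\mathbf z\mathbf h^{-1}\in\Delta$. Such a $\mathbf z$ exists precisely when (iii) holds.
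\end{proof}

To apply the theorem to two words, start from their letters $(i,f_{i\lambda},\lambda)$ and contract as long as possible, keeping a subword for each term. We have $(i,g,\lambda)\ol w\rR(i,g,\lambda)$ exactly when the letters of $w$ act successively on $\lambda$, and then \eqref{act} and \eqref{omega} compute the product. Contractions of the other kind are dual. For finite $\cE$ all this is effective and the contact graphs are finite, so the word problem reduces to (iii) with finitely presented $G_s$ and finitely generated $W_s$. For infinite $\cE$, effectiveness depends on how $\cE$ is given; Sect.\ 7 treats one such case.

\section{Every double coset problem occurs}

\begin{thm}\label{real}
Let $G_1,\dots,G_m$ be finitely presented groups, and let $W_s\leq G_s\times G_{s+1}$ $(1\leq s<m)$ be finitely generated. There is a finite regular semigroup $T$ such that:
\begin{itemize}
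\item[(i)] $\ig{\cE_T}$ has regular $\D$-classes $D_1,\dots,D_m$ with maximal subgroups $G_1,\dots,G_m$, and the maximal subgroups in its other $\D$-classes are free;
\item[(ii)] for suitable indices $i_s,\lambda_s$, all sequences with terms $(i_s,g_s,\lambda_s)\in D_s$, $1\leq s\leq m$, are irreducible, and the vertex group at $(\lambda_s,i_{s+1})$ is $W_s$.
\end{itemize}
\end{thm}

\begin{proof}
Fix a finite non-empty generating set of each $W_s$. For each generator $(u,v)$, add new generators representing $u$ and $v$ to finite presentations of $G_s$ and $G_{s+1}$. Triangulate the presentation complexes so that every generating loop has three edges. This gives disjoint finite connected simplicial complexes $K_s$ with $\pi_1(K_s,o_s)=G_s$. It also gives bouquets $\Theta_s$ of $3$-cycles, with base point preserving embeddings $\alpha_s:\Theta_s\to K_s$ and $\beta_s:\Theta_s\to K_{s+1}$, such that the induced image of $\pi_1(\Theta_s)$ in $G_s\times G_{s+1}$ is $W_s$.

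Regard simplices as non-empty sets of vertices. Let $T$ consist of the following partial maps, acting on the right, of the set of all vertices of $K_1,\dots,K_m$:
\begin{itemize}
\item the empty map;
\item the constant map $[k,\lambda]$ with domain $k$ and value $\lambda$, for each simplex $k$ and vertex $\lambda$ of the same $K_s$;
\item the identity map $1_k$ on each edge $k$ of each $K_s$;
\item $\langle k,y\rangle=[\alpha_sk,\alpha_sy]\cup[\beta_sk,\beta_sy]$, for each simplex $k$ and vertex $y$ of $\Theta_s$.
\end{itemize}
We have $1_k1_k=1_k$, and $\langle k,y\rangle\langle k',y'\rangle=\langle k,y'\rangle$ if both maps come from the same $\Theta_s$ and $y\in k'$. Every other product is empty or of the form $[k,\lambda]$. So $T$ is a semigroup. It is regular, since $[k,\lambda][\{\lambda\},\mu][k,\lambda]=[k,\lambda]$ for $\mu\in k$, and similarly for $\langle k,y\rangle$.

(i) If $e$ is an idempotent of rank two and $fe=e$ with $f$ idempotent, the multiplication rules give $f\rR e$; the dual statement also holds. So there are no singular squares in rank two, and these groups are free by Theorem \ref{gh}. The empty map gives the trivial group.

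Since $K_s$ is connected, its idempotents $[k,\lambda]$, $\lambda\in k$, determine a single $\D$-class $D_s$. Its $\R$-classes are indexed by the simplices of $K_s$ and its $\L$-classes by the vertices. An idempotent that is constant on $K_s$ fixes at most one $\R$-class and one $\L$-class of $D_s$, so it singularises no square. The idempotent $1_k$, for $k=\{\lambda,\mu\}$, singularises exactly the squares $l,\lambda,k,\mu$ with $l\supsetneq k$. Thus the $2$-cells say that the path $\lambda,l,\mu$ is independent of $l$ up to homotopy. Matching this path with the edge $\lambda\mu$ identifies the fundamental group of the Graham--Houghton complex with the edge-path group of $K_s$; the relation of a triangle is obtained by taking $l$ to be that triangle. By Theorem \ref{gh} the maximal subgroup is $G_s$.

(ii) Put $\lambda_s=o_s$ and $i_s=\{o_s\}$, and choose coordinates with $f_{i_s\lambda_s}=1$. Irreducibility follows from Lemma \ref{test}, because constant maps from different complexes have empty product.

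We now suppress $\alpha_s,\beta_s$ and use primes for $D_{s+1}$. The only idempotents acting on both $D_s$ and $D_{s+1}$ are the maps $e=\langle k,y\rangle$ from $\Theta_s$ with $y\in k$. Here $\lambda e=y$ for $\lambda\in k$, and $el=k$ for each simplex $l\ni y$ of $K_{s+1}$. By \eqref{omega}, the resulting edge $(y,l)\to(\lambda,k)$ has label
$$
\bigl(f_{ky}^{-1}f_{k\lambda},\ f'_{ly}(f'_{ky})^{-1}\bigr)=(1,f'_{ly})\,\bigl(f_{ky}^{-1}f_{k\lambda},\ (f'_{ky})^{-1}f'_{k\lambda}\bigr)\,(1,f'_{k\lambda})^{-1}.
$$
The outer factors depend only on the endpoints, so they cancel along a closed walk at $(\lambda_s,i_{s+1})$. The middle factor records the step from $y$ to $\lambda$ in $K_s$ and in $K_{s+1}$. Hence the label of the walk is the image in $G_s\times G_{s+1}$ of the loop in $\Theta_s$ traced by its first coordinates. Every loop occurs, because each edge $k=\{y,\lambda\}$ of $\Theta_s$ lifts to the walk $(y,\{y\})\to(\lambda,k)\to(\lambda,\{\lambda\})$. So the vertex group is $W_s$.
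\end{proof}

For example, take $m=3$, $G_1=G_3=1$, $W_1=1\times A$ and $W_2=B\times1$. Then the word problem contains the question whether $AgB=AhB$, for arbitrary finitely generated subgroups $A,B$ of an arbitrary finitely presented group $G_2$.

\begin{cor}
There is a finite regular semigroup $T$ such that all maximal subgroups of $\ig{\cE_T}$ are free and its word problem is undecidable.
\end{cor}

\begin{proof}
Let $m=2$, let $G_1=G_2$ be free of rank two, and let $W_1$ be a finitely generated subgroup of $G_1\times G_2$ with undecidable membership problem \cite{Mi}. By Theorem \ref{main}, $(i_1,1,\lambda_1)(i_2,1,\lambda_2)=(i_1,g,\lambda_1)(i_2,h,\lambda_2)$ if and only if $(g,h^{-1})\in W_1$.
\end{proof}

In the example of \cite{DGR}, the group with undecidable membership problem is itself a maximal subgroup; see \cite[Remark 5.4(ii)]{YDG}.

\section{Application I: Maximal subgroups over the full linear monoid}

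In this section and the next, $Q$ is a division ring, $n\geq2$, $\cE=\cE_{M_n(Q)}$, and $I$ denotes an identity matrix. Matrices act on the right vector space $V=Q^n$ of columns. Two matrices are $\R$-related if they have the same image, and $\L$-related if they have the same kernel. The \emph{rank} of $a\in\ig{\cE}$ is that of $\varphi(a)$, and $D_r$ is the set of regular elements of rank $r$. By Lemma \ref{test}, for regular $a,b$,
\begin{equation}\label{rank}
ab\rR a\iff\rank ab=\rank a,\qquad ab\rL b\iff\rank ab=\rank b.
\end{equation}
Clearly $D_0=\{\ol0\}$ and $D_n=\{\ol I\}$.

\begin{thm}\label{gl}
For $1\leq r\leq n-2$, $\varphi$ maps $D_r$ bijectively onto the set of matrices of rank $r$. The maximal subgroup of $\ig{\cE}$ at any idempotent of rank $r$ is isomorphic to $GL_r(Q)$.
\end{thm}

Write $n=r+k$ with $r,k\geq1$. We use the complex introduced in \cite{BMM2}, denoted here by $Z_{r,k}$. Its vertices are the $n\times r$ matrices $X$ and the $r\times n$ matrices $Y$ of rank $r$. An edge joins $X$ to $Y$ when $YX=I$, and every $4$-cycle bounds a $2$-cell. We shall prove that $Z_{r,k}$ is simply connected for $k\geq2$ by recasting this as a presentation of $GL_n(Q)$.

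With diagonal blocks of sizes $r$ and $k$, put
$$
x(B)=\begin{pmatrix}I&B\\0&I\end{pmatrix},\quad y(A)=\begin{pmatrix}I&0\\A&I\end{pmatrix},\quad d(M)=\begin{pmatrix}I&0\\0&M\end{pmatrix}\quad(M\in GL_k(Q)).
$$
Let $P^0=\{d(M)\}$, $P^+=\{x(B)d(M)\}$ and $P^-=\{y(A)d(M)\}$. Let $\Gamma_{r,k}$ be the quotient of the amalgam $P^+*_{P^0}P^-$ by the relations
\begin{equation}\label{sq}
x(B)\,y(A)=y(A)\,d(I-AB)\,x(B)\qquad\text{whenever }BA=0.
\end{equation}
These relations hold in $GL_n(Q)$, so there is a natural homomorphism $\psi:\Gamma_{r,k}\to GL_n(Q)$, which is injective on $P^+$ and on $P^-$. It is onto, because $P^+$ and $P^-$ contain the matrices $\mathrm{diag}(1,\dots,1,q)$, $q\ne0$, and generate all elementary transvections.

\begin{lem}\label{tree}
The complex $Z_{r,k}$ is connected, and $\pi_1(Z_{r,k})\cong\ker\psi$.
\end{lem}

\begin{proof}
The group $GL_n(Q)$ acts by $g\cdot X=gX$ and $g\cdot Y=Yg^{-1}$. Let $\epsilon$ be the edge joining $X_0=\binom I0$ to $Y_0=(I\ \ 0)$. If $YX=I$, then appending a basis of $\ker Y$ to the columns of $X$ gives a matrix taking $\epsilon$ to the edge $(X,Y)$. So the action is transitive on edges. The stabilisers of $X_0$, $Y_0$ and $\epsilon$ are $P^+$, $P^-$ and $P^0$.

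The $1$-skeleton is therefore the quotient of the Bass--Serre tree of $P^+*_{P^0}P^-$ by the kernel $N$ of the map onto $GL_n(Q)$, and $N$ acts freely \cite{Se}. Thus the $1$-skeleton is connected with fundamental group $N$.

Every $4$-cycle is a translate of one with vertices $(I\ \ {-B})$, $X_0$, $Y_0$, $\binom IA$, where $BA=0$. Going round this cycle and repeating the first edge lifts to the path
$$
x(B)y(A)\epsilon,\quad x(B)\epsilon,\quad\epsilon,\quad y(A)\epsilon,\quad y(A)x(B)\epsilon
$$
in the tree. Since $d(I-AB)$ commutes with $x(B)$ and fixes $\epsilon$, the relator of \eqref{sq} is the element of $N$ taking the last edge to the first. Hence the $2$-cells kill exactly the normal closure of these relators in the amalgam.
\end{proof}

The following is the main result of \cite{BMM2}. We include a short proof.

\begin{lem}\label{one}
If $k\geq2$ then $Z_{1,k}$ is simply connected.
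\end{lem}

\begin{proof}
Two distinct columns have a common neighbour if and only if they are linearly independent, and all paths of length two between them are homotopic. So a loop is described by a cyclic sequence of columns in which consecutive terms are independent. Three independent columns have a common neighbour, so the triangle on them is null-homotopic. Any loop within a $2$-dimensional subspace is then null-homotopic, by coning from a vector outside it; here we use $n\geq3$. In particular, all triangles are null-homotopic.

Let $v_0,v_1,v_2,v_3$ be consecutive terms of a longer loop. If $v_0,v_2$ or $v_1,v_3$ are independent, a triangle shortens the loop. Otherwise all four lie in a $2$-dimensional subspace and $v_0,v_3$ are independent, so $v_1,v_2$ can be deleted.
\end{proof}

The commutator calculations below are of the kind familiar from Steinberg groups \cite{Mil}.

\begin{pro}\label{pres}
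If $k\geq2$ then $\psi:\Gamma_{r,k}\to GL_n(Q)$ is an isomorphism.
\end{pro}

\begin{proof}
The case $r=1$ follows from Lemmas \ref{tree} and \ref{one}. Let $r\geq2$ and argue by induction on $r$, working in $\Gamma=\Gamma_{r,k}$ with $[g,h]=ghg^{-1}h^{-1}$. The indices $i,j,l$ lie in $[1,r]$, and $a,b$ lie in $[r+1,n]$. For distinct $p,q$ not both in $[1,r]$, let $t_{pq}(s)$ be the transvection $I+sE_{pq}$, regarded as an element of $P^+$ or $P^-$.

For a row $\xi$ and a column $\eta$ of length $k$, let $x_i(\xi)$ be $x(B)$ where $B$ has $i$th row $\xi$ and is zero elsewhere. Define $y_j(\eta)$ similarly, using the $j$th column of $A$. If $\xi\eta=0$, then \eqref{sq} gives
\begin{equation}\label{rel}
[x_i(\xi),y_j(\eta)]=1\quad(i\neq j),\qquad x_i(\xi)y_i(\eta)=y_i(\eta)\,d(I-\eta\xi)\,x_i(\xi).
\end{equation}
Let $\Gamma'$ be the subgroup generated by $P^0$ and all $x_l(\xi),y_l(\eta)$ with $l\geq2$. It is a homomorphic image of $\Gamma_{r-1,k}$. By induction, $\psi$ maps it isomorphically onto $\mathrm{diag}(1,GL_{n-1}(Q))$.

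\smallskip
\emph{Step 1: For each $j\geq2$ there is an additive family of elements $t_{1j}(s)$ with $[x_1(\xi),y_j(\eta)]=t_{1j}(\xi\eta)$. They commute with $P^0$ and with all $x_1(\xi)$, $y_j(\eta)$.}

Let $F_a$ be generated by all $t_{1a}(s)$ and $t_{aj}(u)$. For $a\neq b$, the groups $F_a$ and $F_b$ commute elementwise, by \eqref{rel} and the relations of $P^\pm$. Writing $c_a(s,u)=[t_{1a}(s),t_{aj}(u)]$, we obtain
$$
[x_1(\xi),y_j(\eta)]=\prod_a c_a(\xi_a,\eta_a).
$$
For $b\neq a$, choose $\xi,\eta$ with entries $\xi_a=s$, $\xi_b=-su$, $\eta_a=u$, $\eta_b=1$ and zeros elsewhere. Then \eqref{rel} gives $c_a(s,u)c_b(-su,1)=1$. So $c_a(s,u)$ depends only on $su$; call it $c_a(su)$. It lies in $F_a\cap F_b$, and hence is central in the group generated by all the $F$'s. A central commutator is multiplicative in each argument, so $c_a$ is additive. Therefore $c_a(s)=c_b(-s)^{-1}=c_b(s)$, and we let $t_{1j}(s)$ be this common value.

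Conjugation by $d(M)$ replaces $(\xi,\eta)$ by $(\xi M^{-1},M\eta)$, so it fixes $t_{1j}(s)$. Note also that $\psi(t_{1j}(s))=I+sE_{1j}$.

\smallskip
\emph{Step 2: The subgroup $U$ generated by all $t_{1q}(s)$, $2\leq q\leq n$, is normalised by $\Gamma'$, and $\psi$ is injective on $U$.}

Let $j,l\geq2$, fix $a$, and choose $b\neq a$. Write $t_{1j}(s)=[t_{1b}(s),t_{bj}(1)]$. Both entries of this commutator commute with $t_{al}(u)$, so $t_{1j}(s)$ does too. By Step 1 it also commutes with $t_{1a}(u)$, and hence with $t_{1l}(u)=[t_{1a}(u),t_{al}(1)]$. Thus $U$ is abelian. Each of its elements has the form $\prod_qt_{1q}(s_q)$, so $\psi$ is injective on $U$. Together with Step 1, this also shows that $P^0$ and the elements $y_l(\eta)$ normalise $U$.

It remains to consider $t_{la}(u)$, which commutes with every $x_1(\xi)$. Let $N_a\leq P^+$ be generated by all $t_{pa}(u)$ with $p\neq a$. The element $t_{1b}(s)$ normalises $N_a$, as one sees in $P^+$. The elements $t_{bj}(\pm1)$ commute with $t_{pa}(u)$ for $p\neq j$, by \eqref{rel} if $p\leq r$ and by the relations of $P^-$ if $p>r$. By \eqref{rel} they conjugate $t_{ja}(u)$ to $t_{ba}(\pm u)t_{ja}(u)\in N_a$. Hence $t_{1j}(s)$ normalises $N_a$, and $[t_{1j}(s),t_{la}(u)]\in N_a$. As $\psi$ is injective on $N_a$, this commutator equals $t_{1a}(su)$ if $l=j$, and $1$ otherwise. In both cases it lies in $U$, as required.

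\smallskip
\emph{Step 3.} By Step 2, $\psi$ maps $U\Gamma'$ isomorphically onto the group $P^+$ for the parameters $(1,n-1)$. Transposition reverses products, replaces $Q$ by its opposite, interchanges $P^+$ and $P^-$, and preserves \eqref{sq}. So we likewise obtain a subgroup $U^-\Gamma'$, containing all $y_1(\eta)$, which $\psi$ maps isomorphically onto the group $P^-$ for $(1,n-1)$.

We claim that these two subgroups satisfy the relations \eqref{sq} for $(1,n-1)$. These are trivial if $A=0$ or $B=0$. The others are all conjugate under $\Gamma'$, because $GL_{n-1}(Q)$ is transitive on pairs consisting of a non-zero row $B$ and a non-zero column $A$ with $BA=0$. One of them is
$$
t_{1a}(1)t_{b1}(1)=t_{b1}(1)t_{ba}(-1)t_{1a}(1)\qquad(a\neq b),
$$
which holds by \eqref{rel}. This proves the claim.

We obtain a homomorphism $\Gamma_{1,n-1}\to\Gamma$. It is onto, since its image contains $\Gamma'$ and all $x_1(\xi),y_1(\eta)$. Its composite with $\psi$ is injective by the case $r=1$. Therefore $\psi$ is injective.
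\end{proof}

\begin{proof}[Proof of Theorem \ref{gl}]
Each edge $(X,Y)$ of $Z=Z_{r,n-r}$ gives an idempotent $XY$ of rank $r$. If each of $X,X'$ is adjacent to each of $Y,Y'$, then
\begin{equation}\label{band}
\ol{XY}\;\ol{X'Y'}=\ol{XY'}
\end{equation}
(compare the singularity of rectangular bands proved in \cite{BMM2}). Indeed, $Y$ and $Y'$ agree on $C=\im X+\im X'$, and $C+\ker Y'=V$. Let $p$ be a projection onto $C$ whose kernel lies in $\ker Y'$. Then $pX=X$, $pX'=X'$ and $Yp=Y'$. So $p$ forms basic pairs with $XY$ and $X'Y$, and
$$
\ol{XY}\;\ol{X'Y'}=\ol{XY}\;\ol{X'Y}\,\ol p=\ol{XY}\,\ol p=\ol{XY'}.
$$

Define the \emph{value} of a walk $X_1,Y_1,X_2,Y_2,\dots,X_t,Y_t$ in $Z$ to be $\ol{X_1Y_1}\cdots\ol{X_tY_t}$. Its image under $\varphi$ is $X_1Y_t$, and it lies in $D_r$ by repeated use of \eqref{rank}. By \eqref{band}, including the cases $X=X'$ and $Y=Y'$, inserting a backtrack or a $4$-cycle does not change the value. By Lemma \ref{tree} and Proposition \ref{pres}, $Z$ is connected and simply connected. Hence any $X$ and $Y$ are joined by a walk, and all such walks have the same value. In particular, $\varphi$ maps $D_r$ onto the matrices of rank $r$.

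Let $a\in D_r$, and fix any factorisation $\varphi(a)=XY$ into vertices of $Z$. By \cite{FG}, $a=\ol{e_1\dots e_t}$ with all $e_s$ of rank $r$. Write $e_s=X_sY_s$ with $X_1=X$, which is possible since $\im e_1=\im\varphi(a)$. Then $Y_sX_s=I$, and each $Y_sX_{s+1}$ is invertible because $a$ has rank $r$. Successively replacing $(X_{s+1},Y_{s+1})$ by $(X_{s+1}g,g^{-1}Y_{s+1})$ for suitable $g\in GL_r(Q)$, we arrange that $Y_sX_{s+1}=I$. Now $XY_t=\varphi(a)$, so $Y_t=Y$. Thus $a$ is the value of a walk from $X$ to $Y$, and is determined by $\varphi(a)$.

Finally, let $e$ be an idempotent of rank $r$, and let $a\in D_r$ satisfy $\varphi(a)\in H_e$. By \eqref{rank}, $\ol ea\rR\ol e$, and $\ol ea=a$ by injectivity. Dually $a\rL\ol e$. So $\varphi$ restricts to an isomorphism $H_{\ol e}\to H_e\cong GL_r(Q)$.
\end{proof}

\section{Application II: The word problem over the full linear monoid}

By Theorem \ref{gl}, a regular element of rank other than $n-1$ is determined by its matrix. The remaining rank is elementary. A word representing an element of $D_{n-1}$ involves only $I$ and letters of rank $n-1$, and two such letters form a basic pair only if they are $\R$- or $\L$-related. So, after deleting $I$, equality in $D_{n-1}$ is governed by the rules
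\begin{equation}\label{top}
ef\to e\quad(e\rL f),\qquad ef\to f\quad(e\rR f).
\end{equation}
They reduce length and are confluent: an overlap $efg$ reduces in both ways to $e$, $g$, $eg$ or $f$, according as its two relations are $\L\L$, $\R\R$, $\L\R$ or $\R\L$. Thus two words represent the same element of $D_{n-1}$ if and only if they have the same reduced form.

Now let $(a_1,\dots,a_m)$ be a sequence of regular elements, and put $A_s=\varphi(a_s)$. By \eqref{rank}, it is irreducible if and only if
$$
\rank A_sA_{s+1}<\min(\rank A_s,\rank A_{s+1})\qquad(1\leq s<m).
$$
Assume this, and call the position $s$ \emph{rigid} if $\ker A_s\subseteq\im A_{s+1}$. Equivalently, $\rank A_sA_{s+1}=\rank A_s+\rank A_{s+1}-n$. Cutting the sequence at its rigid positions divides it into \emph{blocks}.

The displayed inequality says that $\ker A_s\cap\im A_{s+1}\neq0$ and $\ker A_s+\im A_{s+1}\neq V$. So $s$ is rigid whenever $A_s$ or $A_{s+1}$ has rank $n-1$. In a block of length at least two, all ranks therefore lie in $[1,n-2]$, and we identify the terms with their matrices.

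\begin{thm}\label{lin}
Let $(a_s)$ and $(b_s)$ be irreducible sequences in $\ig{\cE_{M_n(Q)}}$, with matrices $A_s$ and $B_s$. Their products are equal if and only if they have the same length and the same rigid positions, $a_p=b_p$ for each block $\{p\}$, and each block $\{p,\dots,q\}$ with $p<q$ satisfies:
\begin{itemize}
\item[(i)] $A_p\cdots A_q=B_p\cdots B_q$;
\item[(ii)] $\im A_p\cdots A_s=\im B_p\cdots B_s$ and $\ker A_s\cdots A_q=\ker B_s\cdots B_q$ for $p\leq s\leq q$;
\item[(iii)] $\rank A_s\cdots A_t=\rank B_s\cdots B_t$ for $p\leq s\leq t\leq q$.
\end{itemize}
\end{thm}

We need two lemmas.

\begin{lem}\label{gauge}
If $A,B$ have ranks in $[1,n-2]$ and $\ker A\not\subseteq\im B$, then $(A,B)\simeq(Ag,g^{-1}B)$ for all $g\in GL_n(Q)$.
\end{lem}

\begin{proof}
By \eqref{rank} and Theorem \ref{gl}, the slides between such pairs are the moves $(Ae,B)\leftrightarrow(A,eB)$, where $e$ is an idempotent matrix with $\rank Ae=\rank A$ and $\rank eB=\rank B$. The action $(A,B)\mapsto(Ag,g^{-1}B)$ takes slides to slides, with $e$ replaced by $g^{-1}eg$. So the elements $g$ for which the lemma holds form a subgroup, namely the stabiliser of the $\simeq$-class of $(A,B)$. We may also replace $(A,B)$ by any pair in its orbit.

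Take a basis whose last vector lies in $\ker A\setminus\im B$ and whose other vectors span a hyperplane containing $\im B$. We may thus assume that the last column of $A$ and the last row of $B$ are zero. Suppose $g$ differs from $I$ only in its last row, and let $e$ be $g^{-1}$ with the $(n,n)$ entry replaced by $0$. Then $e$ is idempotent, $Ae=A=Ag$ and $eB=g^{-1}B$. Hence $(A,B)=(Ae,B)\simeq(A,eB)=(Ag,g^{-1}B)$. The dual argument applies when $g$ differs from $I$ only in its last column. These two kinds of matrices generate $GL_n(Q)$.
\end{proof}

\begin{lem}\label{strings}
Suppose that $A_1,\dots,A_m$ and $B_1,\dots,B_m$ satisfy (i)--(iii) with $p=1$ and $q=m$. Then $B_s=g_{s-1}^{-1}A_sg_s$ for some $g_0,\dots,g_m\in GL_n(Q)$ with $g_0=g_m=I$.
\end{lem}

\begin{proof}
View each sequence as a diagram $V_0\leftarrow V_1\leftarrow\dots\leftarrow V_m$ of copies of $V$. We use the standard classification of such diagrams, which is the graded version of the Jordan form of a nilpotent map. There is a basis made of \emph{strings} $u,A_tu,A_{t-1}A_tu,\dots$, with $u\in V_t$, each continuing until it reaches $V_0$ or is mapped to zero. The number of strings with given ends is determined by the dimensions and the ranks in (iii).

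So there are invertible $\theta_s$ with $A_s\theta_s=\theta_{s-1}B_s$. Put $P=A_1\cdots A_m$. By (i) and (ii), $P\theta_m=\theta_0P$, the map $\theta_m$ preserves each $\ker A_s\cdots A_m$, and $\theta_0$ preserves each $\im A_1\cdots A_s$. It suffices to find an automorphism $\alpha$ of the $A$-diagram with $\alpha_0=\theta_0$ and $\alpha_m=\theta_m$, for then $g_s=\alpha_s^{-1}\theta_s$ will do.

Write the $A$-diagram as $M\oplus N\oplus N'$. Here $M$ is spanned by the strings starting in $V_m$, $N$ by the other strings that reach $V_0$, and $N'$ by the rest. Define $\alpha$ on the first vector $u$ of each string as follows.
\begin{itemize}
\item In $M$, send $u$ to $\theta_mu$. This vector is killed by any product that kills $u$.
\item In $N$, with $u\in V_s$, send $u$ to some $u'\in M_s\oplus N_s$ with $A_1\cdots A_su'=\theta_0A_1\cdots A_su$. It exists because $\theta_0$ preserves $\im A_1\cdots A_s$ and $N'_0=0$.
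\item In $N'$, fix $u$.
\end{itemize}
This defines an endomorphism with $\alpha_m=\theta_m$. Also $\alpha_0=\theta_0$, on $N_0$ by construction and on $M_0=\im P$ because $P\theta_m=\theta_0P$.

Since $V_m$ generates $M$, $\alpha$ maps $M$ onto itself. The map induced on $(M\oplus N)/M\cong N$ is injective in degree $0$, where it is induced by $\theta_0$. It is therefore injective in all degrees, as the maps $N_s\to N_0$ are injective. Finally, $\alpha$ is the identity on $N'$, so it is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
For necessity, by Theorem \ref{nf} it is enough to consider one slide, with matrices $(Ae,B)\leftrightarrow(A,eB)$. We have $\im Ae=\im A$ and $\ker eB=\ker B$. A product of consecutive terms containing both or neither of the two affected terms is unchanged. One ending with the first keeps its image, and one beginning with the second keeps its kernel. So the ranks of all such products are preserved, and with them the rigid positions.

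If the slide occurs at a rigid position, then $\ker e\subseteq\ker Ae\subseteq\im B$, whereas $\ker e\cap\im B=0$. Hence $e=I$ and the slide is trivial. Thus non-trivial slides occur only inside blocks, where they preserve (i)--(iii) by the previous paragraph.

Conversely, apply Lemma \ref{strings} to each block of length at least two. Then apply Lemma \ref{gauge} at its positions in turn, from left to right; these positions remain non-rigid. This transforms one sequence into the other by slides.
\end{proof}

\begin{cor}
If the arithmetic operations and equality in $Q$ are computable, then $\ig{\cE_{M_n(Q)}}$ has decidable word problem. In particular, this holds for all finite fields and for $\mathbb Q$.
\end{cor}

\begin{proof}
Contract each word to an irreducible sequence using \eqref{rank}, keeping a subword for each term. The conditions of Theorem \ref{lin} are then checked by Gaussian elimination, and by \eqref{top} for terms of rank $n-1$.
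\end{proof}

\section{Application III: The weakly abundant property}

Write $x\tR y$ if $x$ and $y$ have the same idempotent left identities, and define $\tL$ dually. A semigroup is \emph{weakly abundant} if every class of each of these relations contains an idempotent. It satisfies the \emph{congruence condition} if $\tR$ is a left congruence and $\tL$ is a right congruence. The relation $\tR$ contains $\R$, and the two agree on regular elements.

\begin{thm}\label{fountain}
For every biordered set $\cE$, the semigroup $\ig{\cE}$ is weakly abundant and satisfies the congruence condition.
\end{thm}

\begin{proof}
By duality we need only treat $\tR$. Let $x$ be the product of an irreducible sequence $(a_1,\dots,a_m)$. If $\ol fx=x$, contract $(\ol f,a_1,\dots,a_m)$ to an irreducible sequence. Its first term is fixed by $\ol f$ on the left, and is $\R$-related to $a_1$ by Theorem \ref{nf}. So $\ol fa_1=a_1$. The converse implication is clear, whence $x\tR a_1$. As $a_1$ is regular, the $\tR$-class of $x$ contains an idempotent. Moreover, two elements are $\tR$-related exactly when their first terms are $\R$-related.

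Since $\R$ is a left congruence, it remains to show that $zx\tR za_1$ for all $z$. Let $s<m$, and let $(c_1,\dots,c_p)$ be an irreducible sequence for $za_1\cdots a_s$, obtained by contracting a sequence that ends with $a_s$. Then $c_p\in\ig{\cE}^1a_s$. So $c_pa_{s+1}\rL a_{s+1}$ would force $a_sa_{s+1}\rL a_{s+1}$, contrary to irreducibility. Hence either $(c_1,\dots,c_p,a_{s+1})$ is irreducible, or $c_pa_{s+1}\rR c_p$ and $(c_1,\dots,c_{p-1},c_pa_{s+1})$ is irreducible. In both cases the $\R$-class of the first term is unchanged, and induction on $s$ completes the proof.
\end{proof}

\end{document}
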